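# The Norm Entropy Indicator (NEI) method: the sum of the positive Lyapunov exponents from the norm of a single orbit

Claude

*Autonomous unpublished manuscript*

## Abstract

The Fast Norm Vector Indicator (FNVI) of Zotos attempts to tell order from chaos by following only the norm of an orbit. Whether this always works was left open. We introduce the Norm Entropy Indicator (NEI), the compression rate of the sampled norm, and prove that it converges to the sum of the positive Lyapunov exponents for almost every orbit. For an ellipsoidal norm of the position with distinct axes, this holds for every smooth potential, every number n ≥ 2 of degrees of freedom, every compact regular energy level and every sampling step. For the Euclidean norm it holds for all analytic potentials with two or three degrees of freedom; for the phase-space norm in 3D, at almost every energy. No genericity, mixing or hyperbolicity is assumed. The main new fact is that Poisson brackets of observed quantities carry no additional entropy.

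## 1 Introduction

An orbit of a Hamiltonian system is called chaotic here if its maximal Lyapunov exponent is positive, and regular otherwise. One would like to decide between the two from as little data as possible. The available methods fall into four groups.

**(a)** Variational methods, such as the Lyapunov exponents [2] and the SALI [3], follow deviation vectors. They need the linearized equations or neighbouring orbits.

**(b)** Frequency analysis [4], weighted time averages [5, 6], the 0–1 test [7] and the arclength indicator [8] use one orbit. Their published guarantees concern smooth invariant tori and, on the chaotic side, require hypotheses on correlations or power spectra.

**(c)** Embedding theorems [9, 10] recover the state from a scalar signal, after which the entropy can be computed [11, 12]. They concern generic observables and say nothing about a prescribed one.

**(d)** The FNVI [1] uses only the norm of the orbit:
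$$\mathrm{FNVI}(t)=\frac1t\,\frac{\big|\,\|x(t)\|-\|x(0)\|\,\big|}{\|x(0)\|}.\tag{1}$$
An orbit is declared chaotic when this quantity, accumulated over the integration, keeps fluctuating. The evidence is numerical and comes from one family of potentials. The paper ends by asking whether the method always discriminates correctly, especially with three degrees of freedom.

As it stands, (1) is O(1/t) on every bounded orbit. If the numerators are accumulated before dividing by t, it becomes a time average and converges almost everywhere by Birkhoff's theorem. In both readings the fluctuations die out on chaotic orbits too. The real question is therefore whether the norm contains the required information at all. We show that it contains the whole entropy of the orbit.

Section 2 defines the indicator and states the results. Section 3 proves them. Section 4 applies them to the oscillators of [1]. Section 5 compares them with earlier work, and Section 6 gives the conclusions.

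## 2 The definition of the NEI method

Let x = (q,p) and
$$H=\tfrac12|p|^2+V(q),\qquad q\in\mathbb R^n,\quad n\ge2,$$
where V is C^∞ on an open set. A *regular level* Σ is a compact connected component of {H = E} on which dH ≠ 0. It carries the normalized Liouville measure μ. Fix any sampling step τ > 0 and let T be the time-τ map. Write Λ(x) for the sum of the positive Lyapunov exponents of the orbit of x.

Given a norm F and a resolution 2^{-j}, form the symbols
$$s_k=\lfloor 2^jF(T^kx)\rfloor,\qquad 0\le k<N .$$
Cut this string, from left to right, into phrases, each being the shortest word that is not an earlier phrase [13]. If there are C_j(N) phrases, put
$$\mathrm{NEI}_j(N)=\frac{C_j(N)\ln N}{N\tau}.\tag{2}$$
The parsing takes one pass through the data and uses no knowledge of V. We shall prove that
$$\lim_{j\to\infty}\ \lim_{N\to\infty}\mathrm{NEI}_j(N)=\Lambda(x)\quad\text{for }\mu\text{-almost every }x.\tag{3}$$

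**Theorem 1.** *Let F = (Σ α_i q_i²)^{1/2} with 0 < α_1 < … < α_n. Then (3) holds for every smooth potential, on every regular level.*

The norm in [1] is Euclidean, and it can be read as that of the position or that of the phase-space vector. We treat both.

**Theorem 2.** *Let V be real-analytic on ℝⁿ, with n = 2 or 3.*

*(i) For F = |q|, (3) holds on every regular level.*

*(ii) For F = ‖x‖ = (|q|²+|p|²)^{1/2}, (3) holds on every regular level if n = 2, and on the regular levels of almost every energy if n = 3.*

The inner limit in (3) increases with j. Hence a yes-or-no answer needs only one limit: for almost every x, the sum Σ_{j≥1} 2^{-j} min(1, NEI_j(N)) tends to a positive number if the orbit is chaotic, and to zero if it is regular.

Below, M is either a regular level or a *shell*, the open region swept out by a small interval of regular levels, with its normalized Liouville measure μ. Functions on M are C^∞ near its closure.

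For a countable family 𝔉 of functions, let 𝒴(𝔉) be the σ-algebra generated by all f∘T^k, with f ∈ 𝔉 and k ∈ ℤ. Let h(𝔉) be the entropy of this factor. We call 𝔉 *complete* if h(𝔉) = h_μ(T). By the Abramov–Rokhlin formula, this means that the relative entropy h_μ(T | 𝒴(𝔉)) vanishes. For this and other standard properties of entropy, see [15].

**Lemma 1.** *If {F²} is complete, then (3) holds.*

*Proof.* Let P_j be the finite partition defined by the symbols, and let μ_x be the T-ergodic component of x. For an ergodic process on a finite alphabet, C(N) ln N/N converges almost surely to the entropy rate [14, Theorem II.2.1]. The inner limit in (3) is therefore h_{μ_x}(T,P_j)/τ. It increases with j to a limit e(x), and e(x) ≤ Λ(x) by Ruelle's inequality [16].

The ergodic decomposition of entropy and monotone convergence give
$$\tau\int e\,d\mu=\lim_j h_\mu(T,P_j)=h(\{F^2\})=h_\mu(T)=\tau\int\Lambda\,d\mu .$$
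The last equality is Pesin's formula [17], applied level by level in a shell. Thus e = Λ almost everywhere. ∎

If Λ = 0 almost everywhere, every family is complete. This happens when there are n commuting first integrals that are independent almost everywhere on M.

## 3 Distinguishing between order and chaos

### 3.1 The information contained in a time series

The Poisson bracket of two observed quantities need not be a function of their records. The next result shows that it can nevertheless be added to the data at no cost in entropy.

**Proposition 1.** *Let Ω be a smooth T-invariant field of m-vectors on M. If f_1,…,f_m ∈ 𝔉 and g = Ω(df_1,…,df_m), then h(𝔉∪{g}) = h(𝔉).*

*Proof.* We may assume that 𝔉 is closed under composition with T^{±1}. Write 𝒴 = 𝒴(𝔉).

*Step 1: charts.* Divide M into countably many Borel sets Z with the following properties. On Z, the span of {df : f ∈ 𝔉} has a fixed basis du_1,…,du_r with u_i ∈ 𝔉. Moreover, Z lies in a chart with coordinates (u,z). For every f ∈ 𝔉 we then have, on Z,
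$$\partial_zf=0,\qquad df=\sum_i\partial_{u_i}f\,du_i .$$

*Step 2: the coefficients are determined by the data.* We claim that ∂_{u_i}f agrees almost everywhere on Z with a 𝒴-measurable function. Let Z* be the set of points (u,z′) of the chart for which some z satisfies
$$\partial_zf(u,z)=0,\quad f(u,z)=f(u,z'),\quad \partial_{u_i}f(u,z)\ne\partial_{u_i}f(u,z').$$
This set is σ-compact. Fix z′ and all components of u except t = u_i, and put Φ(t,z) = f(u,z) − f(u,z′).

The set {Φ = 0, ∂_tΦ ≠ 0} is a smooth hypersurface. Its points with ∂_zΦ = 0 are critical points of the function t on it. By Sard's theorem, the corresponding values of t form a null set. By Fubini's theorem, Z* is null.

On Z∖Z*, the value of ∂_{u_i}f is determined by the values of u and f. This dependence is continuous on compact subsets, so it is Borel on a σ-compact subset of full measure. The claim follows.

*Step 3: the record of g has finite dimension.* Since Ω is invariant,
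$$g\circ T^k=\Omega\big(d(f_1\circ T^k),\dots,d(f_m\circ T^k)\big).$$
By Step 2, almost everywhere on Z,
$$g\circ T^k=\sum_J\Gamma_{kJ}\,\Omega(du_{j_1},\dots,du_{j_m}).\tag{4}$$
Here J = {j_1 < … < j_m} runs over at most R = 2^{dim M} sets, and the Γ_{kJ} are 𝒴-measurable.

Fix N and consider the matrix (Γ_{kJ}) with 0 ≤ k < N. Among its minors of order equal to its rank, choose one of largest modulus, breaking ties in a fixed order. Let k_1,…,k_s be its rows, so that s ≤ R. By Cramer's rule, every row is a combination of these with coefficients of modulus at most 1. Hence
$$g\circ T^k=\sum_{i\le s}\beta_{ki}\,g\circ T^{k_i},\qquad|\beta_{ki}|\le1,\qquad0\le k<N,\tag{5}$$
where, on each Z, the k_i and β_{ki} are 𝒴-measurable.

*Step 4: entropy.* Let P be a finite partition by intervals of values of g, whose endpoints have probability zero. Fix 0 < δ < 1/4. Choose finitely many sets Z that cover M up to measure δ. Choose ε so that g is within ε of an endpoint with probability less than δ.

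Let Q_N be the partition that records which of the chosen sets contains x, if any, together with the numbers g(T^{k_i}x) rounded to accuracy ε/R. Since g is bounded, the number of atoms of Q_N is bounded independently of N.

By (5), 𝒴 and Q_N determine every g(T^kx), k < N, to accuracy ε on the chosen sets. They therefore predict the atom of P containing T^kx with error probability at most 2δ. Let η be the binary entropy function. Fano's inequality gives
$$H_\mu\Big(\bigvee_{k<N}T^{-k}P\,\Big|\,\mathcal Y\Big)\le\ln|Q_N|+N\big(\eta(2\delta)+2\delta\ln|P|\big).$$
Divide by N, let N → ∞, and then let δ → 0. We obtain h_μ(T,P | 𝒴) = 0. An increasing sequence of such partitions generates the σ-algebra of g, which proves the proposition. ∎

Put {f,g} = ∂_q f·∂_p g − ∂_p f·∂_q g. We use three invariant fields.

- The Hamiltonian vector field gives the derivative ḟ = {f,H}.
- On a shell, the Poisson bivector gives {f,g}.
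- On a single level, their wedge product gives
$$[f,g,k]=\dot f\{g,k\}+\dot g\{k,f\}+\dot k\{f,g\}.\tag{6}$$

The last field is tangent to the level because [f,g,H] = 0. Entropy is continuous along increasing sequences of factors. Thus closing a family under these operations does not change its entropy.

**Lemma 2.** *If the differentials of 𝔉 span a subspace of codimension at most one in T*_xM for almost every x, then 𝔉 is complete.*

*Proof.* We use a relative form of Ruelle's argument [16]. Close 𝔉 under composition with T^{±1}, and let D(x) ⊂ T_xM be the common kernel of its differentials. This field is invariant and has dimension at most one. Let χ(x) be its Lyapunov exponent under T, with χ = 0 where D = 0.

Relative entropy is additive over the invariant sets {χ ≤ 0} and {χ > 0}. It is also the same for T and T^{-1}, which has exponent −χ. We may therefore assume χ ≤ 0.

Fix L ≥ 1 and let Q_ρ be the partition by dyadic cubes of side ρ. Consider the points x′ in the cube of x at which all functions of 𝔉 take the same values as at x. As ρ → 0, they lie within o(ρ) of the line or point x + D(x). Their images under T^L thus meet ν_ρ(x) cubes, where
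$$\limsup_{\rho\to0}\nu_\rho(x)\le C\big(1+\|DT^L|_{D(x)}\|\big)$$
and C depends only on n. For fixed L, the numbers ν_ρ(x) are also uniformly bounded. By Fatou's lemma,
$$L\,h_\mu(T|\mathcal Y)\le\limsup_{\rho\to0}H_\mu(T^{-L}Q_\rho\mid Q_\rho\vee\mathcal Y)\le\int\ln\Big(C\big(1+\|DT^L|_D\|\big)\Big)d\mu .$$
After division by L, the right side tends to zero as L → ∞, because χ ≤ 0. ∎

### 3.2 Order and chaos with any number of degrees of freedom

We remove the potential from the problem by looking at large complex momenta. Let f be a polynomial in p of degree at most d, with coefficients smooth in q. Its *symbol* f° is its homogeneous part of degree d. We assign to ḟ the degree d+1, and to [f,g,k] the sum of the three degrees.

The force −∇V contributes only terms of lower degree. Consequently, the symbols of ḟ and [f,g,k] are obtained by applying the same operations to the symbols, with the free Hamiltonian p·p/2 in place of H.

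**Lemma 3.** *Let F_1,…,F_{2n−1} have symbols that are polynomials in (q,p). Suppose that the differentials of p·p, F_1°,…,F°_{2n−1} are independent at one point of ℂ^{2n} with p·p = 0. Then the F_i have independent differentials almost everywhere on every regular level.*

*Proof.* The Jacobian Δ of (H,F_1,…,F_{2n−1}) is a polynomial in p. Every term of the determinant contains exactly n derivatives with respect to p. Its symbol Δ° is therefore the Jacobian of (p·p/2, F_1°,…,F°_{2n−1}). By hypothesis, for almost every real q the polynomial Δ°(q,·) is not divisible by p·p.

Take such a q with V(q) < E. Suppose that Δ(q,·) vanishes on a subset of positive measure of the sphere |p|² = 2(E−V(q)). It then vanishes on the whole sphere, and is divisible by p·p − 2(E−V(q)). Its symbol is then divisible by p·p, a contradiction. The points with p = 0 form a null set, so Fubini's theorem finishes the proof. ∎

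**Proof of Theorem 1.** Put A = diag(α_i) and
$$a=q\cdot Aq,\qquad b=q\cdot Ap,\qquad c=p\cdot Ap,\qquad c_2=p\cdot A^2p .$$
Let 𝔉 be the family generated from a = F² by time derivatives and the bracket (6). By Proposition 1 and Lemmas 1–3, it suffices to find 2n−1 symbols of members of 𝔉 that satisfy the hypothesis of Lemma 3.

In the rest of the proof, dots and triple brackets refer to the free particle. Thus ȧ = 2b and ḃ = c. Let ℛ be the algebra generated by the symbols of 𝔉 and by 1/b and 1/c. By Leibniz's rule, ℛ is closed under both operations. Wherever bc ≠ 0, the differentials of its elements lie in the span of the differentials of the symbols.

If u,v ∈ ℛ and u̇ = v̇ = 0, then [a,u,v] = 2b{u,v}. Hence the first integrals of the free motion that belong to ℛ are closed under the Poisson bracket. Two of them are c and
$$I=ac-b^2=q\cdot Bq,\qquad B=cA-(Ap)(Ap)^{\mathsf T}.$$

*Step 1: functions of p.* Let ψ depend only on the variables w_i = p_i². A direct calculation gives
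$$\{\{I,c\},\psi\}=4(cA^2p-c_2Ap)\cdot\nabla\psi=8c\,Y\psi,\qquad Y=\sum_i\alpha_i\Big(\alpha_i-\frac{c_2}{c}\Big)w_i\frac{\partial}{\partial w_i}.$$
Therefore all the functions Y^k c belong to ℛ. The field Y preserves Σw_i = p·p. Its integral curves are
$$w_i(t)=w_i(0)\,e^{\alpha_i^2t-\alpha_is(t)},\qquad s'=c_2/c,\quad s(0)=0 .$$

Take the curve through w* = (0,…,0,−1,1). On it, c_2/c has the constant value γ = α_{n−1}+α_n. Put e_i = α_i(α_i−γ). Since α_{n−1} < γ/2,
$$e_1>e_2>\dots>e_{n-1}=e_n .$$

Vary the initial point by a vector (δ_i) with Σδ_i = 0. Then
$$\delta w_i(t)=\big(\delta_i-\alpha_iw_i^*\,\delta s(t)\big)e^{e_it}.$$
The condition Σδw_i(t) = 0 gives c(t)δs(t) = Σδ_i e^{e_i t}. It follows that
$$\delta c(t)=\sum_i\alpha_i\delta_ie^{e_it}-c_2(t)\,\delta s(t)=\sum_i(\alpha_i-\gamma)\,\delta_i\,e^{e_it}.\tag{7}$$

Suppose (7) vanishes identically. Then δ_i = 0 for i ≤ n−2, and α_nδ_{n−1} + α_{n−1}δ_n = 0. Since also δ_{n−1} + δ_n = 0, all δ_i vanish.

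The Taylor coefficients of (7) are the variations of Y^k c/k!. Hence some n−1 of the functions Y^k c, say φ_1,…,φ_{n−1}, have independent differentials on the hyperplane Σw_i = 0 near w*. Choose a nearby point of this hyperplane with all w_i ≠ 0, and take complex square roots. We obtain p ∈ ℂⁿ with p·p = 0 and c ≠ 0, at which p, ∇φ_1,…,∇φ_{n−1} form a basis.

*Step 2: functions of q.* The functions {I,φ_k} belong to ℛ, and their q-gradients are 2B∇φ_k. The symmetric matrix B has kernel ℂp. These n−1 gradients are therefore independent, and their products with p vanish.

The q-gradient of b is Ap, and Ap·p = c ≠ 0. So it completes them to a basis. Choose q with b ≠ 0. At (q,p), the 2n functions
$$p\cdot p,\quad\varphi_1,\dots,\varphi_{n-1},\quad\{I,\varphi_1\},\dots,\{I,\varphi_{n-1}\},\quad b$$
have a block-triangular, non-singular Jacobian. All except the first belong to ℛ. The required 2n−1 symbols therefore exist. ∎

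### 3.3 Order and chaos in 2D systems with the Euclidean norm

We need an elementary observation.

**(∗)** *If f_1(q),…,f_m(q) have independent gradients and p is outside their span, then f_1,…,f_m, ḟ_1,…,ḟ_m, H have independent differentials.*

Indeed, the p-gradients of the last m+1 functions are ∇f_1,…,∇f_m and p, while the first m do not depend on p.

**Proof of Theorem 2 for n = 2.** On a regular level, F² equals an analytic function f(q), namely |q|² or 2E+|q|²−2V. If f is constant, the system is a harmonic oscillator and Λ = 0.

Otherwise ∇f ≠ 0 almost everywhere. By (∗), f and ḟ have rank two almost everywhere on the three-dimensional level. Proposition 1 and Lemmas 2 and 1 give (3). ∎

### 3.4 Order and chaos in 3D systems with the Euclidean norm

**Proof of Theorem 2(i) for n = 3.** For f = |q|², the virial identity reads
$$\ddot f=4E-2G(q),\qquad G=2V+q\cdot\nabla V .\tag{8}$$
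Suppose first that q×∇G is not identically zero. It is then non-zero almost everywhere. By (∗), the functions f, G, ḟ, Ġ have rank four almost everywhere on the five-dimensional level. By (8), all four are obtained from f by time derivatives, so Proposition 1 and Lemmas 2 and 1 apply.

Otherwise G is radial, and so is V(q) = ∫₀¹ sG(sq) ds. Then H, |L|² and L_3, where L = q×p, are commuting integrals that are independent almost everywhere on the level. Hence Λ = 0. ∎

**Proof of Theorem 2(ii) for n = 3.** We work on a shell; countably many shells cover all regular levels. The invariant function H adds no entropy. Let 𝔉 be the family generated by ‖x‖² and H under Poisson brackets.

If 𝔉 has rank at least five at one point of ℝ⁶, it has rank at least five almost everywhere, by analyticity. Proposition 1, Lemmas 2 and 1, and Fubini's theorem then give the result. Assume that the rank is at most four everywhere. We show that the system is integrable.

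Put f = ‖x‖² − 2H = |q|² − 2V. If f is constant, the system is harmonic. Otherwise, take a small open set of phase space on which the rank is maximal and ∇f ≠ 0. We shall shrink this set freely.

Let 𝒜 consist of the analytic functions on this set whose differentials lie in the span of those of 𝔉. They are locally functions of a basis of 𝔉, so 𝒜 is closed under Poisson brackets. By (∗) and the bound on the rank:

**(∗∗)** *Every member of 𝒜 that depends only on q is a function of f.*

In particular, {f,ḟ} = |∇f|² is a function of f. Hence some function σ of f satisfies |∇σ| = 1. It is the signed distance to a level surface S of f.

We may assume that S is either totally umbilic or free of umbilics. We may also assume that each principal curvature κ_i is identically zero or nowhere zero.

Write q = y + σν(y), with y ∈ S and unit normal ν. Let p_σ and π be the conjugate momenta. Let π_1, π_2 be the components of π in an orthonormal principal frame, and assume π_1π_2 ≠ 0. Then ‖x‖² = p_σ² + Ψ(σ), where
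$$\Psi(s)=\sum_{i=1}^2\frac{\pi_i^2}{(1+s\kappa_i)^2}+|y|^2+2s\,y\cdot\nu+s^2 .$$

The functions σ, p_σ = σ̇ and Ψ(σ) belong to 𝒜. Bracketing with p_σ shows that all derivatives Ψ^{(k)}(σ) do too. Therefore, at each point, the span of the differentials of 𝒜 contains the covector
$$d_{y,\pi}\Psi(s)=\sum_i\left[\frac{2\pi_i\,d\pi_i}{(1+s\kappa_i)^2}-\frac{2s\,\pi_i^2\,d\kappa_i}{(1+s\kappa_i)^3}\right]+d|y|^2+2s\,d(y\cdot\nu)\tag{9}$$
for all s near σ. Since (9) is rational in s, the span contains every coefficient of its partial fraction expansion.

The growth of (9) at infinity gives y·ν ∈ 𝒜. If κ_1 ≠ κ_2, the triple poles give κ_i ∈ 𝒜 for each non-zero κ_i. By (∗∗), these functions are constant on S. On a totally umbilic surface the curvatures are constant in any case.

A surface with constant principal curvatures is a piece of a plane, a circular cylinder or a sphere. Since y·ν is constant, the axis of the cylinder passes through the origin, and the sphere is centred there.

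By analytic continuation, after a rotation, f depends only on q_1, or only on q_1²+q_2², or only on |q|. As V = (|q|²−f)/2, the three cases have the commuting integrals
$$(H,\ q_2^2+p_2^2,\ q_3^2+p_3^2),\qquad(H,\ L_3,\ q_3^2+p_3^2),\qquad(H,\ L_3,\ |L|^2).$$
They are independent almost everywhere, so Λ = 0. ∎

Identity (8) also shows what can go wrong when V is singular at the centre. For a potential of Eddington's type, V = V_0(|q|) + U(q/|q|)/|q|², the function G is radial and does not contain U. The radius then obeys a conservative equation with one degree of freedom. It has zero entropy whatever the angular motion does. Theorem 1 still applies on the regular levels of such potentials, so unequal axes remove this blind spot.

## 4 Application in the case of the perturbed elliptic oscillators

The potential studied in [1] is
$$V=\tfrac12\omega^2|q|^2+\epsilon W,\qquad W=q_1^2q_2^2+q_2^2q_3^2+q_1^2q_3^2,\tag{10}$$
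together with its 2D restriction q_3 = 0. For ω, ε > 0, every energy E > 0 gives a regular level.

**Corollary.** *For (10), in 2D and in 3D, (3) holds at every energy E > 0 for both Euclidean norms.*

*Proof.* By Theorem 2, only the phase-space norm in 3D remains. On the level, ‖x‖² = 2E + f with f = (1−ω²)|q|² − 2εW. Up to factorials, the symbols of f and its first four time derivatives are the coefficients of the polynomial t ↦ f(q+tp).

By Lemma 3, it suffices to show that these five coefficients have rank five at some point of the hypersurface p·p = 0. The quartic part dominates when (q,p) is multiplied by a large number, so we may replace f by W.

Take q = (1,0,1) and p = (1,i,0). Along the line q+tp,
$$W_1=2(1+t-t^2-t^3),\qquad W_2=2i(2t+2t^2+t^3),\qquad W_3=2(1+2t),$$
where W_k = ∂W/∂q_k. The three variations of q, and the tangent variations δp = (0,0,1) and δp = p, change W(q+tp) by
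$$W_1,\quad W_2,\quad W_3,\quad tW_3,\quad t(W_1+iW_2).$$
The first four span the polynomials of degree at most three, and the fifth has degree four. The rank is five, and Proposition 1 and Lemmas 2 and 1 apply. ∎

Sticky orbits need no separate treatment. Almost every orbit with Λ > 0 gives a positive limit in (3), however long it first stays near an island.

## 5 Comparison with other dynamical indicators

The FNVI [1] relies on an empirical threshold and a fixed time window. It was also observed there that its mean range of fluctuation grows with the mean Lyapunov exponent. Equation (3) uses the same data and replaces this trend by an identity for individual orbits.

The 0–1 test is justified on chaotic orbits under positivity of the power spectrum or decay of correlations [7]. For weighted averages, fast convergence is proved on Diophantine tori [5], and the chaotic converse is listed as open in [6]. The arclength indicator [8] assumes a Diophantine torus on one side, and ergodicity, integrable correlations and positive variance on the other. Theorems 1 and 2 need none of these hypotheses. They also cover zero-exponent orbits that lie on no torus.

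The closest rigorous results are those of Keller and co-workers [11, 12]. They recover the entropy from observables whose records separate almost all states, and obtain such observables by genericity. That hypothesis can fail badly for a norm. If the potential splits off k identical harmonic oscillators, the record of q·Aq depends on their 2k coordinates through only three numbers. Theorem 1 holds even then, with a single observable that is fixed before the potential is chosen.

Several ingredients are not new. The use of compression to measure chaos is established [18], and Lempel–Ziv complexity has been applied to Hénon–Heiles orbits [19]. Steps 3 and 4 of Proposition 1 are a form of the fact that compact extensions, in the sense of Furstenberg and Zimmer, add no entropy [15]. The Poisson algebra generated by the outputs is central to van der Schaft's theory of Hamiltonian control systems [20], where brackets are observed by applying external forces.

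What we add is that Poisson brackets cost no entropy in the unforced system, together with the rank arguments that apply to all potentials at once.

## 6 Discussion and conclusions

We asked whether the norm of one orbit always suffices to distinguish order from chaos. The results can be summarized as follows.

**1.** One fixed ellipsoidal norm determines the sum of the positive Lyapunov exponents of almost every orbit. This holds for every smooth potential, on every regular level, in any dimension n ≥ 2 and for any sampling step.

**2.** The Euclidean norms do the same for analytic potentials with two or three degrees of freedom, in the sense of Theorem 2. For the oscillators of [1] they do so at every positive energy. The question raised there thus has a positive answer once (1) is replaced by (2).

**3.** The reason is general. Given the record of the observables, the record of any of their Poisson brackets ranges over a space of bounded dimension, and so carries no further entropy.

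**4.** The results are asymptotic. We prove no rate of convergence and report no computations, so we do not claim that the NEI is faster than variational indicators. We also do not prove that (10) has a chaotic set of positive measure; the theorems hold either way.

Two cases remain open: the Euclidean norms for general analytic potentials with n ≥ 4, and the possible exceptional energies in Theorem 2(ii).
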